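# Parity sheaves for symmetric subgroups on all flag varieties, and Mautner's cleanness conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achar and Chatterjee proved that parity sheaves exist, and have even hypercohomology, for certain groups built from orthogonal and symplectic groups acting on Grassmannians. We extend this to all partial flag varieties of all reductive groups, and to all symmetric subgroups and their parabolic inductions. On the full flag variety it suffices to invert 2. We also prove Mautner's cleanness conjecture, the problem that motivated their work.

## 1. Introduction

Varieties are complex and sheaf functors are derived. A complex of modules over a principal ideal domain $\Bbbk$ is *even* if its cohomology vanishes in odd degrees and is free of finite rank in each even degree. A constructible complex $F$ is *even* if all stalks of $F$ and of its Verdier dual $\mathbb DF$ are even. A *parity complex* is a sum $F\oplus F'[1]$ with $F,F'$ even. Local systems are assumed equivariant and locally free of finite rank.

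Let $G$ be a connected reductive group with flag variety $\mathcal B=G/B$. A cocharacter $\lambda$ of $G$ defines a parabolic subgroup $P_\lambda=G^\lambda\ltimes U_\lambda$, where $\operatorname{Lie}U_\lambda=\mathfrak g_{\lambda>0}$. Fix a cocharacter $\zeta$, and put $L=G^\zeta$ and $U=U_\zeta$. Let $\theta$ be an automorphism of $L$ with $\theta^2=1$, let $K$ be an open subgroup of $L^\theta$, and put
$$H=K\ltimes U .$$
For $\zeta=0$ this is an arbitrary symmetric subgroup of $G$.

### Previous results

* For Schubert stratifications, parity sheaves exist in every characteristic [JMW1].
* For symmetric subgroups and coefficients of characteristic zero, Lusztig and Vogan [LV] proved that the intersection complexes on $\mathcal B$ are parity; see also [MS]. The categorification in [LR] and the loop space versions in [CY] also use characteristic zero.
* With 2 invertible, Achar and Chatterjee [AC] proved existence and even hypercohomology in the following case: $G=\mathrm{GL}_n$, the group $K$ is a product of special orthogonal and symplectic groups, and the variety is a Grassmannian. There $H$ is their group $Q_B$.

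### New results

For a parabolic subgroup $P\supset B$, let $t(P)$ be the torsion index of its Levi factor. This is the least positive integer obtained by integrating over $P/B$ an integer polynomial in first Chern classes of $G$-equivariant line bundles on $\mathcal B$. It equals 1 if $P=B$ or $G=\mathrm{GL}_n$. It is a power of 2 if $G$ is symplectic or special orthogonal [De].

**Theorem A.** *Let $\Bbbk$ be a field or a complete discrete valuation ring, and let $X=G/P$. Assume:*

* (H1) *2 is invertible in $\Bbbk$, or all stabilizers of $H$ on $\mathcal B$ are connected;*
* (H2) *$t(P)$ is invertible in $\Bbbk$.*

*Then the following hold.*

1. *For every $H$-orbit $\mathcal O\subset X$ and every indecomposable local system $\mathcal L$ on it, there is a unique indecomposable parity complex $\mathcal E(\mathcal O,\mathcal L)\in D^b_H(X,\Bbbk)$ supported on $\overline{\mathcal O}$ and extending $\mathcal L[\dim\mathcal O]$.*
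2. *The complex $R\Gamma(X,\mathcal E(\mathcal O,\mathcal L))[-\dim\mathcal O]$ is even.*
3. *More generally, direct image along any projection $G/P\to G/P'$ sends even objects of $D^b_H(X,\Bbbk)$ to even objects.*

This contains the main theorem of [AC]. For their groups it replaces Grassmannians by all partial flag varieties, allows full orthogonal groups, and allows characteristic 2 when all the forms are symplectic.

For $H=K$ and $X=\mathcal B$, it is a modular Lusztig–Vogan theorem in all types, for all local systems, in every odd characteristic. By part 3, parity complexes on $\mathcal B$ are stable under convolution with Bott–Samelson sheaves, so they form a module category over the modular Hecke category. Corollary 3.3 gives a related statement over $\mathbb Z$ with no hypotheses on primes.

Hypothesis (H1) cannot simply be dropped. Let $H$ be a maximal torus of $\mathrm{SL}_2$, let $\Bbbk=\mathbb Z_2$, and let $\mathcal L$ be the sign local system on $\mathbb C^\times\subset\mathbb P^1$. For an even extension of $\mathcal L$, the group $\mathsf H^1(S^1,\mathcal L)=\mathbb Z/2$ would embed in the cohomology of a costalk, which is free.

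For the second result, recall that a prime $\ell$ is *rather good* for $G$ if it is good and does not divide $|Z(G)/Z(G)^\circ|$. Let $\Bbbk$ be a field of characteristic $\ell$ that is large enough in the sense of [AHJR2, §2.1]. A pair $(\mathcal O,\mathcal L)$, consisting of a nilpotent orbit and an irreducible local system, is *0-cuspidal* if it is the modular reduction of one of Lusztig's cuspidal pairs.

**Theorem B** (Mautner's cleanness conjecture [AHJR2, Conjecture 1.2]). *If $\ell$ is rather good for $G$ and $(\mathcal O,\mathcal L)$ is 0-cuspidal, then $\mathrm{IC}(\mathcal O,\mathcal L)$ has zero stalks outside $\mathcal O$.*

This was known when $\ell$ does not divide the order of the Weyl group, and in types $A$, $B_4$, $C_3$, $D_5$ and the exceptional types [AHJR2, Theorem 1.3]. It is stated as open in [AC], and I know of no later proof. Theorem B makes [AHJR2, Theorem 1.6] unconditional. That theorem classifies the supercuspidal pairs and gives an orthogonal decomposition of the equivariant derived category of the nilpotent cone.

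### Method and credit

The two proofs are logically independent but use the same device: we replace a stalk by the compactly supported cohomology of an attracting cell. These groups are the stalks of Braden's hyperbolic localization [Br], which was applied to parity sheaves in [JMW2].

The contracting cocharacters of §2, and the orbit induction and cleanness argument of §4, follow ideas in [LV, MS]. Proposition 3.2 takes the place of the purity arguments used there. The grading in §6 is in the spirit of [DLP].

## 2. Preliminaries

We use four standard facts.

**(F1)** Let $X$ be a partial flag variety and $x\in X^\lambda$. Then
$$U_\lambda x=\{z\in X:\lim_{t\to0}\lambda(t)z=x\},$$
and this is an affine space with tangent space $(T_xX)_{\lambda>0}$. Each component $C$ of $X^\lambda$ is a partial flag variety of $G^\lambda$. The set $U_\lambda C$ is a $P_\lambda$-orbit, and the limit map $U_\lambda C\to C$ is a morphism.

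If $Z\subset X$ is smooth, closed and $\lambda$-stable, then $Z\cap U_\lambda x$ is empty for $x\notin Z$. For $x\in Z$ it is an affine space with tangent space $(T_xZ)_{\lambda>0}$ [BB].

**(F2)** Orbits of unipotent groups are affine spaces, and they are closed in any affine variety on which the group acts.

**(F3)** Let $V$ be a unipotent group, $f:Y\to Vy$ a $V$-equivariant map to an orbit of dimension $d$, and $F$ a $V$-equivariant complex on $Y$. Then
$$\mathsf H^n_c(Y,F)\cong \mathsf H_c^{n-2d}(f^{-1}(y),F).$$
Indeed, $f_!F$ has constant cohomology sheaves on the affine space $Vy$. The isomorphism respects any finite group of symmetries of these data that fixes $y$.

**(F4)** Suppose a linear algebraic group $M$ has finitely many orbits on $Y$, and $S\subset M$ is a torus. Then $Z_M(S)^\circ$ has finitely many orbits on $Y^S$. Indeed, $\mathfrak m^S\to T_y(My)^S$ is onto for $y\in Y^S$, so the orbit of $y$ is open in $(My)^S$.

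Put $A=\zeta(\mathbb G_m)H$. The quotient $A/H$ is a torus, so every unipotent subgroup of $A$ lies in $H$. We write $P_x$, or $B_x$ when $X=\mathcal B$, for the stabilizer of $x$ in $G$.

**Lemma 2.1.** *Let $X$ be a partial flag variety of $G$.*

* (a) *$H$ has finitely many orbits on $X$. Each is $A$-stable and meets $X^\zeta$. For $x\in X^\zeta$, the group $P_x$ contains a $\theta$-stable maximal torus $T$ of $L$.*
* (b) *For every $x\in X$, every maximal torus of $A_x$ has a cocharacter $\mu$ whose weights on $N_x=T_xX/T_x(Hx)$ are all negative.*
* (c) *If $X=\mathcal B$ and $x,T$ are as in (a), then $H_x$ is the semidirect product of $K\cap T$ and a normal unipotent group. The group $\pi_0(H_x)$ is an elementary abelian 2-group, and $\zeta(\mathbb G_m)(T^\theta)^\circ$ is a maximal torus of $A_x$.*

*Proof.* (a) By (F1), every $U$-orbit meets $X^\zeta$, which is a finite union of partial flag varieties of $L$. The group $K$ has finitely many orbits on these, and every Borel subgroup of $L$ contains a $\theta$-stable maximal torus [Sp]. Since $\zeta$ normalizes $H$, it preserves the $H$-orbit of any point that it fixes.

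(b) By conjugacy of maximal tori, it suffices to find one such cocharacter of $A_x$, with $x,T$ as in (a). Write $P_x=P_\gamma$ for a cocharacter $\gamma$ of $T$. For $v\in\mathfrak l$ we have $v+\theta v\in\mathfrak k$. Hence $\mathfrak h+\mathfrak p_x$ contains $\mathfrak u$, $\mathfrak l_{\gamma\ge0}$ and $\mathfrak l_{\theta\gamma\ge0}$. So $N_x$ is a quotient of
$$\mathfrak g_{\zeta<0}\oplus\mathfrak l_{\gamma<0,\ \theta\gamma<0}.$$
Take $\mu=n\zeta+\gamma+\theta\gamma$ with $n\gg0$.

(c) Taking limits under $\zeta$ shows that $H_x=K_x\ltimes U_x$. Write $(B_x\cap L)\cap\theta(B_x\cap L)=T\ltimes N$ with $N$ unipotent and $\theta$-stable. Since $N^\theta$ is connected, $K_x=(K\cap T)\ltimes N^\theta$. For $t\in K\cap T$ we have $t^2=t\theta(t)\in(T^\theta)^\circ$. Finally, $A_x=\zeta(\mathbb G_m)H_x$. ∎

## 3. A parity condition preserved by direct images

In this section $\Bbbk$ is any principal ideal domain. For $F\in D^b_H(X,\Bbbk)$, a point $x\in X$ and a cocharacter $\lambda$ of $A_x$, put
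$$h_\lambda(x,F)=R\Gamma_c(U_\lambda x,F).$$
Call $F$ *cell-even* if all these complexes are even. Call it *strongly even* if both $F$ and $\mathbb DF$ are cell-even. These properties pass to finite direct sums and to direct summands. Taking $\lambda=0$ shows that strongly even complexes are even.

A cocharacter $\nu$ of a torus $S\subset G$ is *generic* if it pairs nontrivially with every nonzero weight of $S$ on $\mathfrak g$. In that case $\nu$ and $S$ have the same fixed points on every partial flag variety.

**Lemma 3.1.** *Let $S$ be a maximal torus of $A_x$. If $h_\nu(x,F)$ is even for all generic cocharacters $\nu$ of $S$, then $h_\lambda(x,F)$ is even for all cocharacters $\lambda$ of $S$.*

*Proof.* The condition in Lemma 2.1(b) defines a nonempty open cone, so we may choose $\mu$ there to be generic. For $n\gg0$, the cocharacter $\nu=n\lambda+\mu$ is generic and
$$U_\nu=V'\ltimes U_\lambda,\qquad V'=U_\mu\cap G^\lambda .$$
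Put $V=V'\cap H$. The tangent space of $V'x$ at $x$ is $(T_xX)_{\lambda=0,\ \mu>0}$. Since $\mu$ has no positive weight on $N_x$, this space is the image of $\mathfrak h_{\lambda=0,\ \mu>0}=\operatorname{Lie}V$. So $Vx$ is open in $V'x$, and (F2) gives $Vx=V'x$.

The limit map for $\lambda$ is therefore a $V$-equivariant map $U_\nu x\to Vx$ with fibre $U_\lambda x$. By (F3), $h_\nu(x,F)$ and $h_\lambda(x,F)$ have the same cohomology up to an even shift. ∎

**Proposition 3.2.** *Let $\pi:X\to Y$ be a projection of partial flag varieties, where $Y$ may be a point. Then $\pi^*$ and $\pi_*$ preserve strongly even complexes.*

*Proof.* Both functors commute with $\mathbb D$ up to an even shift. So it suffices to show that they preserve cell-even complexes. For $\pi^*$ this holds because $U_\lambda x\to U_\lambda\pi(x)$ is a bundle of affine spaces.

Let $F$ be cell-even on $X$. Take $y\in Y$, a maximal torus $S$ of $A_y$, and a generic cocharacter $\nu$ of $S$. By Lemma 3.1 we need only show that
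$$h_\nu(y,\pi_*F)=R\Gamma_c(\pi^{-1}(U_\nu y),F)$$
is even.

Since $S$ is maximal, $Z_{A_y}(S)^\circ=S\times V$ with $V$ unipotent, and hence $V\subset H$. The group $A_y$ has finitely many orbits on $\pi^{-1}(y)$. By (F4), the set $\pi^{-1}(y)^\nu=\pi^{-1}(y)^S$ is a finite disjoint union of orbits $Vx_i$. By (F1),
$$\pi^{-1}(U_\nu y)=\bigsqcup_i U_\nu Vx_i .$$
The pieces are the orbits of the group $V\ltimes U_\nu$. So $h_\nu(y,\pi_*F)$ is an iterated extension of the complexes $R\Gamma_c(U_\nu Vx_i,F)$.

Apply (F3) to the limit map $U_\nu Vx_i\to Vx_i$. It shows that the $i$-th complex has the cohomology of $h_\nu(x_i,F)$ up to an even shift, so it is even. An extension of even complexes is even. ∎

**Corollary 3.3.** *Let $Z\subset G/P_0$ be smooth, closed and $H$-stable. For any parabolic subgroups $P_0\subset R_1\supset P_1\subset\dots\subset R_r\supset P_r$, every fibre of*
$$Z\times_{G/R_1}G/P_1\times_{G/R_2}\cdots\times_{G/R_r}G/P_r\longrightarrow G/P_r$$
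*has torsion-free integral cohomology, concentrated in even degrees.*

*Proof.* The sheaf $\mathbb Z_Z$ is strongly even by (F1). Apply Proposition 3.2 repeatedly and use proper base change. ∎

In particular this applies to the Bott–Samelson type resolutions of $K$-orbit closures.

## 4. Extending local systems on the full flag variety

Now let $\Bbbk$ be as in Theorem A and assume (H1). By Lemma 2.1(c), every local system on an orbit in $\mathcal B$ is a sum of rank one local systems with monodromy in $\{\pm1\}$. In particular it is self-dual.

**Proposition 4.1.** *For every orbit $\mathcal O\subset\mathcal B$ and every rank one local system $\mathcal L$ on it, there is a strongly even complex $F$, supported on $\overline{\mathcal O}$, such that $\mathcal L$ is a direct summand of $F|_{\mathcal O}$.*

For a simple reflection $s$, let $\pi_s:\mathcal B\to G/P_s$ be the projection, and let $\mathbb P_s(x)\cong\mathbb P^1$ be its fibre through $x$. For $x\in\mathcal O$, the set $\mathcal O\cap\mathbb P_s(x)$ is one of the finitely many orbits of $H_{\pi_s(x)}$ on this line. It is therefore finite or cofinite.

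If it is cofinite, call $s$ a *descent* of $\mathcal O$. Then $\overline{\mathcal O}=\pi_s^{-1}(\overline{\pi_s\mathcal O})$. The complement of $\mathcal O$ in the line has at most two points, since these are fixed by a connected group that acts nontrivially.

If $s$ is not a descent, a cofinite subset of $\mathbb P_s(x)$ lies in an orbit of dimension $\dim\mathcal O+1$.

*Proof of Proposition 4.1.* We use induction on $\dim\mathcal O$.

**Case 1: for some descent $s$, the set $\mathcal O\cap\mathbb P_s(x)$ is not the whole line and $\mathcal L$ is constant on it.**

Put $\mathcal Y=\pi_s\mathcal O$. The fibration $\mathcal O\to\mathcal Y$ has connected fibres, so $\mathcal L$ is the pullback of a local system $\mathcal M$ on $\mathcal Y$. Let $\mathcal O'\ne\mathcal O$ be another orbit in $\pi_s^{-1}\mathcal Y$. The map $c:\mathcal O'\to\mathcal Y$ is a covering of degree 1 or 2.

If the degree is 2, then $H_{\pi_s(x)}$ is disconnected. So is $H_x$, because $H_{\pi_s(x)}/H_x$ is connected, and then 2 is invertible by (H1). In either case $\mathcal M$ is a summand of $c_*c^*\mathcal M$.

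Let $F'$ be given by induction for $(\mathcal O',c^*\mathcal M)$. For dimension reasons, $\overline{\mathcal O'}\cap\pi_s^{-1}\mathcal Y=\mathcal O'$. Hence $(\pi_{s*}F')|_{\mathcal Y}=c_*(F'|_{\mathcal O'})$, which has $\mathcal M$ as a summand. By Proposition 3.2, the complex $F=\pi_s^*\pi_{s*}F'$ has the required properties.

**Case 2: there is no such descent.**

Then for every descent $s$, either $\mathbb P_s(x)\subset\mathcal O$, or $\mathcal O\cap\mathbb P_s(x)\cong\mathbb C^\times$ and $\mathcal L$ has nontrivial monodromy $-1$ on it. The second alternative forces 2 to be invertible. In particular $\mathcal O\cap\mathbb P_s(x)$ is never an affine line.

Let $j:\mathcal O\to\mathcal B$ be the inclusion. We show that $F=j_!\mathcal L$ is strongly even.

*Step 1: the shape of $\mathcal O$.* Choose $x\in\mathcal O$ and $T$ as in Lemma 2.1(a), and let the roots of $B_x$ be the positive roots. For a simple root $\alpha$ with reflection $s$,
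$$\mathbb P_s(x)=\exp(\mathfrak g_{-\alpha})x\sqcup\{sx\}.$$

Suppose that $\langle\zeta,\alpha\rangle<0$. Then $\mathfrak g_{-\alpha}\subset\mathfrak u$, so $\mathcal O$ contains $\exp(\mathfrak g_{-\alpha})x$. It does not contain $sx$, because $\dim Usx=\dim Ux-1$ and $U$ is normal in $H$. This gives an affine line, which is excluded. So $\zeta$ is dominant, $U\subset B_x\subset P_\zeta$, and $\mathcal O=Kx$.

Next suppose that $\alpha$ is a simple root of $L$ with $\theta\alpha<0$ and $\theta\alpha\ne-\alpha$. Take $0\ne v\in\mathfrak g_{-\alpha}$. Then $\theta v$ lies in the nilradical of $\mathfrak b_x+\mathfrak g_{-\alpha}$. So the subgroup $\exp\mathbb C(v+\theta v)$ of $K$ acts on $\mathbb P_s(x)$ as $\exp\mathbb Cv$ does, and $\mathcal O$ again contains $\exp(\mathfrak g_{-\alpha})x$. The $K$-invariant function
$$z\mapsto\dim\big((B_z\cap L)\cap\theta(B_z\cap L)\big)$$
is larger at $sx$ than at $x$: the roots $-\alpha$ and $-\theta\alpha$ are gained, and none is lost. So $sx\notin\mathcal O$, and this case is excluded too.

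Let $I$ be the set of simple roots of $L$ with $\theta\alpha=-\alpha$. We also regard $I$ as a set of simple reflections. Every other simple root of $L$ has $\theta\alpha>0$. Let $P_I\supset B_x$ be the corresponding parabolic subgroup and $\pi_I:\mathcal B\to G/P_I$ the projection.

Checking on the Chevalley generators shows that $P_I\cap L$ is $\theta$-stable. If $P_I\cap L$ is defined by a cocharacter $\gamma$ of $T$, it is therefore also defined by $\gamma+\theta\gamma$. So it meets $K^\circ$ in a parabolic subgroup. Thus $\mathcal Y=\pi_I\mathcal O$ is a closed orbit. Put $Z=\pi_I^{-1}\mathcal Y$.

The roots in $I$ are trivial on the maximal torus $\zeta(\mathbb G_m)(T^\theta)^\circ$ of $A_x$. By conjugacy:

$(\ast)$ *For $z\in\mathcal O$, every torus in $A_z$ acts trivially on the fibre of $\pi_I$ through $z$.*

Let $\alpha\in I$, with reflection $s$, and take $0\ne v\in\mathfrak g_{-\alpha}$. The element $v+\theta v\in\mathfrak k$ preserves $\mathbb P_s(x)$ and moves $x$, so $s$ is a descent. If $\mathbb P_s(x)$ were contained in $\mathcal O$, its stabilizer in $H$ would map onto $\mathrm{PGL}_2$, contradicting $(\ast)$. So $\mathcal O\cap\mathbb P_s(x)\cong\mathbb C^\times$ with monodromy $-1$. This local system has no cohomology with compact support. Using duality as well, we obtain
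$$\pi_{s*}j_!\mathcal L=0=\pi_{s*}j_*\mathcal L\qquad(s\in I).\tag{1}$$

*Step 2: $j_!\mathcal L=j_*\mathcal L$.* Suppose an orbit in $Z$ has every $s\in I$ as a descent. Its closure is a union of fibres of $\pi_s$ for each $s\in I$. It is therefore a union of fibres of $\pi_I$, and so equals $Z$. Hence $\mathcal O$ is the only such orbit.

Let $C$ be the cone of $j_!\mathcal L\to j_*\mathcal L$, and suppose $C\ne0$. Choose an orbit $\mathcal O'\subset Z\setminus\mathcal O$ of maximal dimension with $C|_{\mathcal O'}\ne0$. Choose $s\in I$ that is not a descent of $\mathcal O'$. For $z\in\mathcal O'$, the restriction of $C$ to $\mathbb P_s(z)$ is nonzero and has finite support. So $\pi_{s*}C\ne0$, contradicting (1).

Thus $\mathbb DF\cong F[2\dim\mathcal O]$, and it remains to show that $F$ is cell-even.

*Step 3: cell-evenness.* Let $\lambda$ be a cocharacter of $A_z$. If $z\notin Z$, then $h_\lambda(z,F)=0$ by (F1). Suppose $z\in Z$ and put $y=\pi_I(z)$. Let $d(z)$ be the dimension of the positive weight part of $T_z\pi_I^{-1}(y)$.

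Suppose $d(z)=0$. Then $U_\lambda z\to U_\lambda y$ is bijective. Put $V=U_\lambda\cap H$. By (F1), $\mathcal Y\cap U_\lambda y$ is an affine space whose tangent space at $y$ is the image of $\operatorname{Lie}V$. By (F2) it equals $Vy$. Hence $Z\cap U_\lambda z=Vz$, and
$$h_\lambda(z,F)\cong F_z[-2\dim Vz].$$
This is even. By $(\ast)$, it is zero if $\lambda$ acts nontrivially on $\pi_I^{-1}(y)$.

Suppose $d(z)>0$, so that $\lambda$ does act nontrivially on $\pi_I^{-1}(y)$. The weights on $T_z\pi_I^{-1}(y)$ are nonnegative combinations of the weights on the lines $T_z\mathbb P_s(z)$ with $s\in I$. So one of these lines has positive weight. The other $\lambda$-fixed point $z'$ of that $\mathbb P_s(z)$ has $d(z')=d(z)-1$, and
$$\pi_s^{-1}(U_\lambda\pi_s(z))=U_\lambda z\sqcup U_\lambda z'.$$
By (1), $h_\lambda(z,F)\cong h_\lambda(z',F)[-1]$. Repeating this until $d=0$ gives $h_\lambda(z,F)=0$. ∎

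## 5. Proof of Theorem A

We use the following part of [JMW1, §2, in particular Theorem 2.12]. Suppose that $\mathsf H^\bullet_H(\mathcal O,\mathcal L)$ is even for every orbit and every local system. Then even complexes satisfy the Krull–Schmidt theorem. An indecomposable even complex is supported on the closure of one orbit, restricts on that orbit to an even shift of an indecomposable local system, and is determined by this restriction. The proofs do not need $H$ to be connected.

We first check the hypothesis. On $\mathcal B$, the order of $\pi_0(H_x)$ is invertible, so $\mathsf H^\bullet_H(\mathcal O,\mathcal L)$ is a summand of $\mathsf H^\bullet_{H_x^\circ}(\mathrm{pt})\otimes\mathcal L_x$. This is even because $H_x^\circ$ is connected and solvable.

Let $\pi:\mathcal B\to X$ have relative dimension $d$. By (H2) there is a class $c\in\mathsf H_G^{2d}(\mathcal B,\Bbbk)$ with integral 1 over the fibres. The composite
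$$\Bbbk_X\to\pi_*\Bbbk\xrightarrow{\ c\ }\pi_*\Bbbk[2d]\to\Bbbk_X$$
is then the identity. So a local system $\mathcal M$ on an orbit $\mathcal Y\subset X$ is a summand of $\pi_*\pi^*\mathcal M$. Hence $\mathsf H_H^\bullet(\mathcal Y,\mathcal M)$ is a summand of $\mathsf H_H^\bullet(\pi^{-1}\mathcal Y,\pi^*\mathcal M)$. The latter is even, by the Gysin sequences for the orbits in the smooth variety $\pi^{-1}\mathcal Y$. So the hypothesis holds on $X$ too.

Now let $\mathcal M$ be indecomposable. Let $\mathcal O$ be the dense orbit in $\pi^{-1}\mathcal Y$, and take $x\in\mathcal O$ and $y=\pi(x)$. Since $H_y/H_x$ is connected, $\pi_0(H_y)$ is a quotient of $\pi_0(H_x)$. So $\mathcal M$ has rank one.

Let $F$ be given by Proposition 4.1 for $(\mathcal O,\pi^*\mathcal M|_{\mathcal O})$. The smooth variety $\pi^{-1}\mathcal Y$ is open in $\overline{\mathcal O}$, and $\pi^*\mathcal M$ is an indecomposable even complex on it. By the uniqueness statement above, $\pi^*\mathcal M$ is a summand of the even complex $F|_{\pi^{-1}\mathcal Y}$. Hence $\mathcal M$ is a summand of $(\pi_*F)|_{\mathcal Y}$.

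By Proposition 3.2, $\pi_*F$ is strongly even. It is supported on $\overline{\mathcal Y}$, and one of its indecomposable summands restricts to $\mathcal M$. That summand, shifted by $\dim\mathcal Y$, is $\mathcal E(\mathcal Y,\mathcal M)$. This proves part 1.

It also shows that every even complex on $X$ is strongly even. Parts 2 and 3 now follow from Proposition 3.2. ∎

## 6. Proof of Theorem B

### 6.1 Known results and a reduction

Let $P$ be a parabolic subgroup with Levi quotient $M$ and nilradical $\mathfrak n_P$. Write $\mathcal N_G$ and $\mathcal N_M$ for the nilpotent cones. Let
$$\operatorname{Res}_P:D^b_G(\mathcal N_G)\to D^b_M(\mathcal N_M)$$
be the restriction functor whose stalk at $x$ is $R\Gamma_c(x+\mathfrak n_P,-)$. Restriction is transitive and is exact for the perverse t-structure. It is left adjoint to the induction functor $\operatorname{Ind}_P$, which commutes with $\mathbb D$. A simple perverse sheaf is *cuspidal* if $\operatorname{Res}_P$ kills it for every $P\ne G$. See [AHJR1, §§2.1–2.2].

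By [AHJR2, Theorem 1.3 and Remark 1.5], it suffices to treat the quasi-simple groups $G=\mathrm{Sp}(E)$ and $G=\mathrm{Spin}(E)$, with $\ell>2$. For these groups the cuspidal pairs are exactly the 0-cuspidal pairs [AHJR1, Theorems 7.2, 8.3, 8.4]. Let $\varepsilon$ generate the kernel of $\mathrm{Spin}(E)\to\mathrm{SO}(E)$. By [Lu, LS], the possibilities are as follows.

* (i) For $\mathrm{Sp}(E)$ there is at most one cuspidal pair. Its Jordan type is $(2,4,\dots,2m)$.
* (ii) For $\mathrm{Spin}(E)$ there is at most one cuspidal pair on which $\varepsilon$ acts trivially. Its Jordan type is $(1,3,\dots,2m-1)$.
* (iii) The cuspidal pairs on which $\varepsilon$ acts by $-1$ all lie on one orbit. Its Jordan type is $(1,5,\dots,4m-3)$ or $(3,7,\dots,4m-1)$.

Let $(\mathcal O,\mathcal L)$ be one of these pairs, and let $j:\mathcal O\to\mathcal N_G$ be the inclusion. We will prove that
$$\operatorname{Res}_P(j_!\mathcal L)=0\quad\text{for all }P\ne G.\tag{2}$$

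This implies the theorem. Indeed, the cone of $j_!\mathcal L[\dim\mathcal O]\to\mathrm{IC}(\mathcal O,\mathcal L)$ is then killed by every proper restriction. By exactness, all composition factors of its perverse cohomology are cuspidal. They are supported on $\overline{\mathcal O}\setminus\mathcal O$, and in the spin case $\varepsilon$ acts on them as it does on $\mathcal L$. By (i)–(iii) there are no such cuspidal sheaves, so the cone is zero.

By transitivity, it suffices to prove (2) when $P$ is the stabilizer of a nonzero isotropic subspace $W\subset E$.

Fix $e\in\mathcal O$, and let $\phi$ be the cocharacter attached to an $\mathfrak{sl}_2$-triple for $e$. It grades $E$ and $\mathfrak g$, with $e\in\mathfrak g_2$. By $\mathfrak{sl}_2$-theory and (F2),
$$U_\phi\cdot e=e+\mathfrak g_{>2}.$$
The Jordan blocks of $e$ have distinct sizes, so $\Gamma=Z_G(e,\phi)$ is a finite 2-group. The group $G_e$ is the semidirect product of $\Gamma$ and a normal unipotent group. Thus $D^b_G(\mathcal O)$ is the derived category of the semisimple algebra $\Bbbk\Gamma$.

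**Lemma 6.1.** *Let $Y\subset\mathcal N_M$ be closed and $M$-stable. Suppose that the $\Gamma$-module $\mathcal L_e^\vee$ does not occur in the cohomology of $(\operatorname{Ind}_PF)_e$ for any $F$ supported on $Y$. Then $R=\operatorname{Res}_P(j_!\mathcal L)$ vanishes on $Y$.*

*Proof.* Let $F$ be supported on $Y$. Applying the hypothesis to $\mathbb DF$ gives
$$\operatorname{Hom}(R,F)=\operatorname{Hom}(\mathcal L,j^!\operatorname{Ind}_PF)=0 .$$
Now take $F$ to be $R|_Y$ extended by zero. ∎

### 6.2 Stalks of induced complexes

View points of $G/P$ as parabolic subgroups $P'$, with Levi quotients $M'$. An object $F\in D^b_M(\mathcal N_M)$ gives, by conjugation and extension by zero, an $M'$-equivariant complex on each $\mathfrak m'$. We also call it $F$. If $e\in\mathfrak p'$, let $\bar e$ be its image in $\mathfrak m'$.

**Lemma 6.2.** *Up to a shift, $(\operatorname{Ind}_PF)_e$ is a $\Gamma$-equivariant iterated extension of complexes $R\Gamma(C,\mathcal K_C)$. Here $C$ runs over the components of $(G/P)^\phi$, and $\mathcal K_C$ is a $\Gamma$-equivariant complex on $C$. Its stalk at $P'$ is zero if $e\notin\mathfrak p'$. Otherwise the stalk has cohomology*
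$$\mathsf H_c^\bullet(\bar e+\mathfrak m'_{>2},F),\tag{3}$$
*up to a shift. An element of $\Gamma\cap P'$ acts trivially on this cohomology if its image in $M'$ lies in $Z_{M'}(\bar e,\phi)^\circ$.*

*Proof.* The complex $\operatorname{Ind}_PF$ is the direct image of a $G$-equivariant complex $\widetilde F$ on $\mathfrak g\times G/P$. The restriction of $\widetilde F$ to $\mathfrak g\times\{P'\}$ is the pullback of $F$ along $\mathfrak p'\to\mathfrak m'$, extended by zero.

By (F3) for $U_\phi$, the stalk at $e$ is a shift of
$$R\Gamma_c\big((e+\mathfrak g_{>2})\times G/P,\ \widetilde F\big).$$
Decompose $G/P$ into the $P_\phi$-orbits $U_\phi C$. Let $\mathcal K_C$ be the $!$-direct image of $\widetilde F$ under the map $(e+\mathfrak g_{>2})\times U_\phi C\to C$ that takes the limit in the second factor.

The fibre over $P'$ is $(e+\mathfrak g_{>2})\times(U_\phi\cdot P')$. Apply (F3) to its second projection. This identifies the stalk cohomology, up to a shift, with the compactly supported cohomology of $\widetilde F$ on $((e+\mathfrak g_{>2})\cap\mathfrak p')\times\{P'\}$.

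Since $\mathfrak p'$ is graded, this intersection is empty unless $e\in\mathfrak p'$. In that case it equals $e+\mathfrak p'_{>2}$, which is a bundle of affine spaces over $\bar e+\mathfrak m'_{>2}$. This gives (3).

These identifications respect $\Gamma\cap P'$. That group acts on (3) through $Z_{M'}(\bar e,\phi)$, and a connected group acts trivially on cohomology. ∎

### 6.3 Cases (i) and (ii)

In case (ii) we may replace $G$ by $\mathrm{SO}(E)$. Write $E=E^1\oplus\dots\oplus E^m$ as an orthogonal sum of graded Jordan blocks. Here $\dim E^i=2i$ in case (i) and $\dim E^i=2i-1$ in case (ii).

Let $a_i$ act by $-1$ on $E^i$ and trivially on the other blocks. Put $E^0=0$ and $a_0=1$. Then $\Gamma$ is elementary abelian with basis $b_i=a_{i-1}a_i$, where $1\le i\le m$ in case (i) and $2\le i\le m$ in case (ii).

Let $\chi$ be the character with $\chi(b_i)=-1$ for all $i$. We prove (2) for the local system $\mathcal L$ attached to $\chi$. By exactness, this also shows that it is the unique cuspidal local system.

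We have $M=\mathrm{GL}(W)\times G'$, where $G'$ is the symplectic or special orthogonal group of $W^\perp/W$. Put $R_W=\operatorname{Res}_P(j_!\mathcal L)$.

*Step 1: $R_W$ vanishes on $\{0\}\times\mathcal N_{G'}$.*

Let $F$ be supported on this set. Suppose that the stalk in Lemma 6.2 is nonzero at the stabilizer $P'$ of a graded isotropic subspace $W'$. Then some element of $\bar e+\mathfrak m'_{>2}$ acts by zero on $W'$. Taking its component of degree 2 gives $W'\subset\ker e$.

The lines $E^i\cap\ker e$ have distinct degrees, so
$$W'=\bigoplus_{i\in J}(E^i\cap\ker e)$$
for a nonempty set $J$. In case (ii) we have $1\notin J$, because $E^1$ is not isotropic. So the complexes $\mathcal K_C$ are supported on finitely many points, all fixed by $\Gamma$.

Let $i=\min J$. In $W'^\perp/W'$, the block $E^{i-1}$ is unchanged, while $E^i$ loses its top and bottom degrees. The two resulting graded blocks are isomorphic, compatibly with their forms. If they are nonzero, $Z_{M'}(\bar e,\phi)$ contains the group $\mathrm{SO}_2$ of their multiplicity space. It always contains the $\mathbb G_m\subset\mathrm{GL}(W')$ that scales the line $E^i\cap\ker e$ and fixes the other lines.

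The image of $b_i$ lies in the product of these connected groups. So $b_i$ acts trivially on the stalk at $W'$, and $\chi=\chi^{-1}$ does not occur there. Step 1 follows from Lemmas 6.2 and 6.1.

*Step 2: $R_W=0$.*

Suppose $R_W$ has a nonzero stalk at $(x,x')$. Keeping $x'$ fixed, choose $x$ with a $\mathrm{GL}(W)$-orbit of least dimension. Put
$$W_i=\ker x^i,\qquad \mathfrak n=\{u\in\mathfrak{gl}(W):uW_i\subset W_{i-1}\text{ for all }i\ge1\}.$$
Then $x\in\mathfrak n$, and every $u\in\mathfrak n$ has $\dim\ker u^i\ge\dim\ker x^i$ for all $i$. So the orbit of $x$ meets $\mathfrak n$ in a dense open set $\Omega$, and all other orbits meeting $\mathfrak n$ have smaller dimension.

By minimality, $R_W$ vanishes on $(\mathfrak n\setminus\Omega)\times\{x'\}$. Its cohomology sheaves are constant on $\Omega\times\{x'\}$, because centralizers in $\mathrm{GL}(W)$ are connected. The top compactly supported cohomology of the highest nonzero cohomology sheaf survives, so
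$$R\Gamma_c(\mathfrak n\times\{x'\},R_W)\ne0 .$$

On the other hand, this complex equals $R\Gamma_c(\Sigma,j_!\mathcal L)$, where
$$\Sigma=\{z\in\mathfrak g: zW_i\subset W_{i-1}\text{ for all }i\ge 1,\ \ z|_{W^\perp/W}=x'\}.$$
The set $\Sigma$ is a union of cosets of the nilradical of the stabilizer of $W_1\ne0$, and its elements act by zero on $W_1$. By Step 1 for $W_1$, the complex $j_!\mathcal L$ has no compactly supported cohomology on any of these cosets. So $R\Gamma_c(\Sigma,j_!\mathcal L)=0$, a contradiction.

### 6.4 Case (iii)

Here $E$ is concentrated in even degrees.

**Lemma 6.3.** *Let $P'$ be the stabilizer of a nonzero, graded, $e$-stable isotropic subspace $W'$. Then $\varepsilon\in Z_{M'}(\bar e,\phi)^\circ$.*

*Proof.* Choose a graded Witt decomposition $E=W'\oplus E'\oplus W'^*$. This realizes $M'$ as a subgroup of $G$, and $\bar e$ as an element of $\mathfrak g_2$. Let $S$ be a maximal torus of $Z_{\mathrm{SO}(E)}(\bar e,\phi)$ containing the torus that acts by $(t,1,t^{-1})$. The preimage of $S$ in $G$ lies in $Z_{M'}(\bar e,\phi)$, and
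$$\dim E^S<\dim E.\tag{4}$$

Let $\beta\ne0$ be a weight of $S$ on $E$. Its weight space $E(\beta)$ is graded, $\bar e$-stable, isotropic and dual to $E(-\beta)$. A torus of $\mathrm{GL}(E(\beta))$ that commutes with $\bar e$ and $\phi$ extends to $E$, acting dually on $E(-\beta)$ and trivially on the other weight spaces. The extension commutes with $S$, so it lies in $S$ by maximality.

It follows that $E(\beta)$ is a single graded Jordan block. It also follows that $S$ contains the cocharacter $\sigma_\beta$ that acts by $t^{\pm1}$ on $E(\pm\beta)$ and trivially elsewhere.

If some $E(\beta)$ has odd dimension, then $\sigma_\beta$ does not lift to $\mathrm{Spin}(E)$. The preimage of $\sigma_\beta(\mathbb G_m)$ is then connected and contains $\varepsilon$, which proves the lemma.

Suppose instead that every $E(\beta)$ with $\beta\neq0$ has even dimension. For a space $D$ graded in even degrees, put
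$$\delta(D)=\sum_i(-1)^i\dim D_{2i}.$$
This is a graded form of the defect used in [LS]. It vanishes on every graded Jordan block of even length. On a block of odd length $n$ centred at degree 0, it equals $(-1)^{(n-1)/2}$. Hence $\delta(E^S)=\delta(E)$. This number is $m$ for type $(1,5,\dots,4m-3)$ and $-m$ for type $(3,7,\dots,4m-1)$.

By maximality of $S$, the centralizer of $(\bar e,\phi)$ in $\mathrm{SO}(E^S)$ contains no nontrivial torus. By the graded Jacobson–Morozov theorem, $\bar e|_{E^S}$ belongs to a possibly zero $\mathfrak{sl}_2$-triple in $\mathfrak{so}(E^S)$ whose neutral element $h'$ has degree 0.

Let $h$ be the grading operator on $E^S$. Then $h-h'$ is diagonalizable with integer eigenvalues, and it commutes with $\bar e$ and $h$. It defines a cocharacter of that centralizer, so $h=h'$. Thus $E^S$ is a sum of blocks centred at degree 0, all of odd length. Their lengths are distinct, since a repeated length would put an $\mathrm{SO}_2$ in the centralizer.

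If $\delta(E^S)=m$, at least $m$ of these distinct lengths are congruent to 1 modulo 4. Then
$$\dim E^S\ge1+5+\dots+(4m-3)=\dim E.$$
If $\delta(E^S)=-m$, the same argument gives
$$\dim E^S\ge3+7+\dots+(4m-1)=\dim E.$$
Both contradict (4). ∎

The central element $\varepsilon$ acts trivially on $G/P$. By Lemmas 6.2 and 6.3, it acts trivially on all cohomology sheaves of all the $\mathcal K_C$, for every $F$. So it has no eigenvalue $-1$ on the cohomology of $(\operatorname{Ind}_PF)_e$. Since it acts by $-1$ on $\mathcal L_e^\vee$, Lemma 6.1 with $Y=\mathcal N_M$ gives (2). This completes the proof of Theorem B. ∎
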